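# Every trans-Planckian signal from a Lorentz-violating operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins and Holman found that one Lorentz-violating operator imitates, at first order, one of the signals that a modified vacuum leaves in the primordial power spectrum. This article solves the general problem, without perturbation theory, for inflation with a constant equation of state. Away from the de Sitter limit, any smooth positive spectrum on a finite range of wave numbers is produced exactly by a quadratic symmetry-breaking operator, which we construct, acting on a field in its adiabatic vacuum. The ringing of a vacuum fixed on a time-like surface, which their operators could not imitate, follows exactly from the dispersion relation $\omega=\max(p,p^3/M^2)$. The spectrum at all wave numbers determines the operator uniquely and bounds the mean phase velocity at every scale. If this velocity is nowhere superluminal pointwise, the logarithm of the spectrum obeys a one-parameter family of positivity bounds.

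## I. Introduction

A prediction for the fluctuations of a quantum field needs both a law of propagation and a state. In flat space, Lorentz invariance nearly fixes both. Inflation weakens this argument, since the fluctuations seen today may have begun at wavelengths where the symmetry has never been tested. An unexpected feature in the primordial power spectrum could then be blamed on either ingredient, and we should like to know whether the two explanations can be told apart.

Modified states come in two familiar kinds. If $M$ is the scale of the new physics and $H$ is the Hubble scale, a state defined at one initial time typically gives a correction proportional to $(k/k_*)\cos(2kM/k_*H)$, where $k_*$ is the wave number whose momentum is $M$ at that time [1]. A state defined separately for each mode, as its momentum crosses $M$, gives a ringing such as $(H/M)\sin(2M/H)$ [2,3]. Collins and Holman [4] recovered the first signal from a dimension-five operator, treated to first order in de Sitter space. Their operators did not produce the second. They suggested that an effective theory might never produce it naturally, since it comes from a time-like boundary condition.

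Operators built from spatial derivatives alter the dispersion relation, and the spectra of particular dispersion relations have been studied at length [5–9]. Oscillations are known to appear when the evolution is not adiabatic [3,6]. Macher and Parentani [6] solved the quartic case and found numerically how the leading correction scales for other powers. Uniform approximations exist for polynomial dispersion relations [8], and Ashoorioon, Casadio, Geshnizjani and Kim [9] matched sextic examples to highly excited states. In all of this work the operator is chosen first. In the other direction, Sriramkumar and Padmanabhan [10] showed that any spectrum can be obtained from some *state*. A state can be adjusted one mode at a time, however, whereas every mode passes through the same dispersion relation. To our knowledge the corresponding question for operators has remained open.

This article answers it. The key observation is that a power of the wave number enters the mode equation as the frequency of a vibrating string, whose density is the dispersion relation and whose spectral density is the reciprocal of the power spectrum. The methods of Gel'fand and Levitan, Krein and de Branges [11–14] then apply. Inverse scattering has been used before to reconstruct the *background* of a Lorentz-invariant theory of inflation [15,16]. Here the background is known, and the unknown is the short-distance Lagrangian.

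Section II defines the operators and their vacuum. Section III derives four results: an exact imitation of the time-like vacuum, an operator for an arbitrary signal, a formula that recovers the operator from its spectrum, and the bounds that follow from subluminality. Section IV compares them with earlier models, and Sec. V concludes. Two appendices contain the necessary estimates.

## II. Preliminaries

### A. Geometry

Consider the metric $ds^2=a^2(\eta)[d\eta^2-d\vec x\cdot d\vec x]$ with a constant $\epsilon=-\dot H/H^2$ in the range $0\le\epsilon<1$, so that

$$a\propto(-\eta)^{1/2-\nu},\qquad \nu=\frac32+\frac{\epsilon}{1-\epsilon}. \tag{2.1}$$

A mode has the physical momentum $p=k/a$. Let $\eta_k$ be the time at which $p=M$, and define

$$y=\frac{\eta}{\eta_k}=\Big(\frac pM\Big)^{1-\epsilon},\qquad \kappa=-k\eta_k=\frac{M}{(1-\epsilon)H(\eta_k)}\propto k^{\epsilon}. \tag{2.2}$$

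Late times correspond to $y\to0$. For any $\epsilon>0$, a function of $\kappa$ is equivalent to a function of $k$. In de Sitter space $\kappa=M/H$, and our statements concern how the spectrum depends on $H$.

### B. Symmetry-breaking operators

Following [4], let $n^\mu$ be the unit normal to the spatial slices and let $\mathcal D=a^{-1}(-\vec\nabla\cdot\vec\nabla)^{1/2}$. We study a massless field with

$$\mathcal L=\tfrac12(n^\mu\nabla_\mu\varphi)^2-\tfrac12\varphi F^2(\mathcal D)\varphi . \tag{2.3}$$

The operator $d_4\varphi\mathcal D^3\varphi/M$ of [4] corresponds to $F^2=p^2-2d_4p^3/M$. We do not let $F$ depend on the extrinsic curvature, since a desired function of $H$ could then be inserted by hand.

Regard the phase velocity $c=F(p)/p$ as a function of $y$. The mode equation $(a^2U')'+a^4F^2U=0$ becomes

$$\partial_y\big(y^{1-2\nu}\partial_yU\big)+\kappa^2c^2(y)\,y^{1-2\nu}U=0 . \tag{2.4}$$

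The wave number appears only through $\kappa$. For constant $\epsilon>0$, the same equation describes tensor and curvature perturbations with this dispersion relation. We introduce

$$r=\int_0^yc\,dy,\qquad z^2=c\,y^{1-2\nu},\qquad W=\partial_r\ln z, \tag{2.5}$$

so that $\partial_r(z^2\partial_rU)+\kappa^2z^2U=0$. The dispersion relation can be recovered from $z(r)$ through

$$X\equiv\frac{y^{2\nu}}{2\nu}=\int_0^r\frac{dr}{z^2},\qquad c=z^2y^{2\nu-1}. \tag{2.6}$$

A subscript $0$ on a function denotes the Lorentz-invariant theory, where $W_0=(\frac12-\nu)/r$.

We call $F$ *admissible* if the following conditions hold:

- $c$ is positive and locally absolutely continuous, with $c\to1$ as $y\to0$ and $r\to\infty$ as $y\to\infty$.
- $W-W_0$ is integrable near $r=0$.
- $W-\alpha/r$ is integrable near $r=\infty$, for some constant $\alpha$.

For example, every polynomial $F^2=p^2+O(p^3)$ that is positive for $p>0$ is admissible.

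### C. The vacuum

The solution $S$ that decays at late times, and its momentum $\Pi=z^2\partial_rS$, are defined by

$$S=\int_0^y y^{2\nu-1}\Pi\,dy,\qquad \Pi=1-\kappa^2\int_0^yc^2y^{1-2\nu}S\,dy . \tag{2.7}$$

Iteration shows that both are entire functions of $\kappa^2$, with $S=X[1+O(y^2)]$ and $\Pi=1+O(y^2)$. At $\kappa=0$ we have $S=X$. The rescaled functions

$$u=N\kappa^{\nu+1/2}zS,\qquad w=N\kappa^{\nu-1/2}\frac{\Pi}{z},\qquad N^2=\frac{2\pi}{4^\nu\Gamma^2(\nu)},$$

obey

$$\partial_ru=Wu+\kappa w,\qquad \partial_rw=-Ww-\kappa u . \tag{2.8}$$

Without dispersion they are

$$u_0=\sqrt{\pi\kappa r/2}\,J_\nu(\kappa r),\qquad w_0=\sqrt{\pi\kappa r/2}\,J_{\nu-1}(\kappa r). \tag{2.9}$$

Suppose that a mode is in the ground state of its Hamiltonian at some $r$. At that point $\partial_rU=i\kappa U$ and $|U|^2=1/(2a^3F)$. Since $a^3F=ka^2(\eta_k)z^2$, the value of $|zU|$ there depends on neither $F$ nor $r$. The Wronskian $U\Pi-z^2S\,\partial_rU$ is constant and equals the late-time value $U(0)$. Therefore

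$$U(0)=z(r)U(r)\,E_r(\kappa),\qquad E_r(\kappa)\equiv\frac{\Pi}{z}-i\kappa zS . \tag{2.10}$$

Since $u_0^2+w_0^2\to1$ as $r\to\infty$, the late-time power divided by its Bunch-Davies value is

$$R_r(\kappa)=N^2\kappa^{2\nu-1}|E_r(\kappa)|^2=u^2+w^2 . \tag{2.11}$$

The adiabatic vacuum is obtained by moving the starting point to the infinite past,

$$\frac{P_k}{P_k^{\rm BD}}=R(\kappa)\equiv\lim_{r\to\infty}R_r(\kappa). \tag{2.12}$$

Appendix A proves two properties of every admissible theory. First, this limit exists for all $\kappa>0$, and

$$|\ln R_r(\kappa)|\le C\,[1+\ln_+(1/\kappa)]\qquad\text{for all } r\ge1, \tag{2.13}$$

where $\ln_+=\max(\ln,0)$. Second, for fixed $r$ and $\operatorname{Im}\kappa\ge0$,

$$|E_r(-\kappa)|\le|E_r(\kappa)|,\qquad C_r^{-1}\le(1+|\kappa|)^{\nu-1/2}e^{-r\operatorname{Im}\kappa}|E_r(\kappa)|\le C_r . \tag{2.14}$$

Constants denoted by $C$ may change from line to line.

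## III. Operators and their power spectra

### A. The vacuum on a time-like surface

Danielsson's state [2] is defined by evolving each mode with the ordinary equation, starting from

$$U=\frac{1}{a\sqrt{2k}},\qquad U'=-ikU\qquad\text{at }\eta=\eta_k . \tag{3.1}$$

*In any flat expanding Robertson-Walker background, the vacuum modes of the theory with*

$$F(p)=\max\big(p,\;p^3/M^2\big) \tag{3.2}$$

*coincide, for $p\le M$ and up to a constant phase, with those of Danielsson's state.*

To see this, note that $a^3F=k^3/M^2$ is constant while $p>M$. This is the property of cubic dispersion that Mukohyama [17] used to obtain scale invariance. In terms of $\theta=\int aF\,d\eta$, the mode equation is then $\partial_\theta^2U+U=0$. Its positive-frequency solution, $U=e^{-i\theta}/\sqrt{2a^3F}$, remains exactly in the instantaneous ground state for as long as $p>M$. At $p=M$ we have $aF=k$, so the mode satisfies Eq. (3.1) up to a phase. Afterwards it obeys the ordinary equation, which proves the claim.

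All the correlators of the free field below $M$ thus agree in the two theories. For constant $\epsilon$, the spectrum is Eq. (2.11) at $r=1$,

$$R=\frac{\pi\kappa}{2}\big[J_\nu^2(\kappa)+J_{\nu-1}^2(\kappa)\big].$$

In de Sitter space this becomes

$$P_k=\frac{H^2}{4\pi^2}\Big[1-\frac HM\sin\frac{2M}{H}+\frac{H^2}{M^2}\sin^2\frac MH\Big]. \tag{3.3}$$

The ringing has appeared without any boundary condition at $p=M$.

### B. An operator for an arbitrary signal

*Let $R(\kappa)$ be any smooth positive function that equals one outside a compact interval of $(0,\infty)$. Then $R$ is the exact vacuum spectrum of an admissible $F$, which is smooth for $p>0$ and satisfies $F=p\,[1+O((p/M)^{3-\epsilon})]$ at small $p$.*

Any smooth positive signal on a finite band can be extended to such an $R$. The signal need not be small, and the operator is always irrelevant at low energies.

The construction is of the Gel'fand-Levitan type [11]. Set $g=1/R-1$, and take a compact interval $I\subset(0,\infty)$ that contains its support and any value of $\kappa$ of interest. For continuous functions on $I$, define

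$$\langle f,h\rangle=\frac2\pi\int g\,f\,h\,d\kappa,\qquad D_uf=\int_0^r ds\,u_0(s)\langle u_0(s),f\rangle , \tag{3.4}$$

and define $D_w$ in the same way with $w_0$. The dependence on $\kappa$ is left implicit. At each $r$, solve the linear equations

$$(1+D_u)u=u_0(r),\qquad(1+D_w)w=w_0(r), \tag{3.5}$$

and set

$$W=W_0+\langle w_0,w\rangle-\langle u_0,u\rangle,\qquad z=r^{1/2-\nu}\exp\int_0^r(W-W_0)\,dr . \tag{3.6}$$

Equation (2.6) then gives the dispersion relation. We verify the construction in three steps.

#### 1. Solvability

Write $D_u=AB$, where $(Bf)(s)=\langle u_0(s),f\rangle$ and $Ah=\int_0^ru_0(s)h(s)\,ds$. The operator $1+AB$ is invertible whenever $1+BA$ is. On $L^2(0,r)$, $BA$ has the kernel $G_u(s,s')=\langle u_0(s),u_0(s')\rangle$. Plancherel's theorem for the Hankel transform gives

$$\big(h,(1+G_u)h\big)=\frac2\pi\int_0^\infty\frac{|Ah|^2}{R}\,d\kappa\ \ge\ \frac{\|h\|^2}{\max R}. \tag{3.7}$$

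The same holds for $G_w$. Equations (3.5) therefore have unique solutions, which are smooth for $r>0$.

#### 2. The equation of motion

Integrating $\partial_s[u_0(s,\kappa)w_0(s,\kappa')]$ with the help of Eq. (2.8) yields

$$\kappa D_w-D_u\kappa=u_0\langle w_0,\cdot\,\rangle,\qquad D_w\kappa-\kappa D_u=w_0\langle u_0,\cdot\,\rangle ,$$

where $u_0$ and $w_0$ are evaluated at $r$. Applied to Eq. (3.5), these identities give

$$\kappa w_0=(1+D_u)\kappa w+u_0\langle w_0,w\rangle,\qquad \kappa u_0=(1+D_w)\kappa u-w_0\langle u_0,u\rangle . \tag{3.8}$$

Differentiating Eq. (3.5), on the other hand, gives

$$\begin{aligned}(1+D_u)\partial_ru&=\big[W_0-\langle u_0,u\rangle\big]u_0+\kappa w_0,\\ (1+D_w)\partial_rw&=-\big[W_0+\langle w_0,w\rangle\big]w_0-\kappa u_0 .\end{aligned}$$

We substitute Eq. (3.8) and invert $1+D_u$ and $1+D_w$. The result is Eq. (2.8), with the $W$ of Eq. (3.6).

#### 3. The two limits

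As $r\to0$, the norms of $D_u$ and $D_w$ are $O(r^{2\nu})$. The pair $(u,w)$ thus has the same leading behavior as $(u_0,w_0)$, and it is the correctly normalized decaying solution. Moreover $W-W_0=O(r^{2\nu-1})$. By Eq. (2.6), $c=1+O(y^{2\nu})$, where $y^{2\nu}=(p/M)^{3-\epsilon}$.

As $r\to\infty$, Appendix B proves that

$$W-W_0=O(r^{-2}),\qquad u^2+w^2\to R(\kappa). \tag{3.9}$$

The first relation shows that $y$ covers the whole half-line and that $F$ is admissible. The second shows that its spectrum is $R$. This completes the proof.

The *shape* of such a signal never requires superluminal velocities. For this solution $c$, $y/r$ and $rW$ are bounded, so the group velocity $c\,[1+(1-\epsilon)(2cyW+2\nu-1)]$ is bounded too. Replacing $c(y)$ by $\lambda c(\lambda y)$ rescales $y$ in Eq. (2.4) and multiplies $R$ by the constant $\lambda^{-2\nu}$. If a low-energy sound speed $\lambda<1$ is allowed, both velocities can therefore be kept below one at all momenta.

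### C. Recovering the operator

Let $\mathcal B_r$ be the set of entire functions for which $|f(\kappa)|(1+|\kappa|)^{\nu+1/2}e^{-r|\operatorname{Im}\kappa|}$ is bounded. This set does not depend on $F$.

*For every admissible $F$ and every $r>0$,*

$$y(r)^{-2\nu}=\frac{1}{4^\nu\nu\,\Gamma^2(\nu)}\ \min_{f\in\mathcal B_r,\ f(0)=1}\ \int_{-\infty}^{\infty}|f(\kappa)|^2\,\frac{|\kappa|^{2\nu-1}}{R(|\kappa|)}\,d\kappa . \tag{3.10}$$

*Since $c=dr/dy$, the spectrum in a given background determines $F$ uniquely.*

This is the extremal property of a reproducing kernel, familiar from the theory of strings [13,14]. We derive it directly from the mode equation.

Fix $r'\ge r$, and let $U$ be the solution with $zU=1$ and $\partial_rU=i\kappa U$ at $r'$. Then $U(0)=E_{r'}(\kappa)$. By Eq. (2.14), the ratio $\psi(\kappa)=U(r)/U(0)$ is analytic for $\operatorname{Im}\kappa\ge0$, and $\psi(0)=1$. The pair $(zU,z\partial_rU/\kappa)$ solves Eq. (2.8), so the logarithm of its norm changes at a rate of at most $|W|+\operatorname{Im}\kappa$. Evolving from $r'$ to $r$ and using Eq. (2.14), we find

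$$|\psi(\kappa)|\le C(1+|\kappa|)^{\nu-1/2}e^{-r\operatorname{Im}\kappa}. \tag{3.11}$$

For real $\kappa$ we have $\psi(-\kappa)=\psi(\kappa)^*$. As a function of $r$, $\psi-\psi^*$ is a solution that vanishes at $r=0$, so it is a multiple of $S$. Its Wronskian with $\psi$ fixes the multiple,

$$\psi(\kappa)-\psi(-\kappa)=\frac{2i\kappa\,S(r,\kappa)}{|E_{r'}(\kappa)|^2}. \tag{3.12}$$

If $f\in\mathcal B_r$, then $f\psi/\kappa=O(|\kappa|^{-2})$ in the upper half-plane. Closing the contour shows that the principal value of $\int f\psi\,d\kappa/\kappa$ is $i\pi f(0)$. The same holds for $f(-\kappa)$, so Eq. (3.12) implies

$$\int_{-\infty}^\infty f(\kappa)S(r,\kappa)\,d\mu_{r'}=\pi f(0),\qquad d\mu_{r'}=\frac{N^2|\kappa|^{2\nu-1}}{R_{r'}(|\kappa|)}\,d\kappa . \tag{3.13}$$

The function $S(r,\cdot)$ itself lies in $\mathcal B_r$, by Eq. (2.14) and the relation $2i\kappa zS=E_r(-\kappa)-E_r(\kappa)$. Hence $\int S^2d\mu_{r'}=\pi X(r)$.

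Now let $r'\to\infty$. Away from $\kappa=0$, Eq. (2.13) allows us to use dominated convergence. To check that no weight collects at the origin, choose any $r_1$, and then choose $\delta$ so that $S(r_1,\kappa)\ge X(r_1)/2$ for $|\kappa|\le\delta$. The last identity gives $\mu_{r'}([-\delta,\delta])\le4\pi/X(r_1)$ for all $r'\ge r_1$, and $X(r_1)$ can be made arbitrarily large. Equation (3.13) therefore also holds for the measure $\mu$ in which $R$ replaces $R_{r'}$.

The Cauchy-Schwarz inequality now gives $\pi^2|f(0)|^2\le\pi X\int|f|^2d\mu$, with equality for $f=S/X$. This is Eq. (3.10).

The right side of Eq. (3.10) is monotonic in $R$ and scales inversely with it. Any two admissible theories consequently obey

$$\sup_r\Big|\ln\frac{y_1(r)}{y_2(r)}\Big|\le\frac1{2\nu}\,\sup_\kappa\Big|\ln\frac{R_1(\kappa)}{R_2(\kappa)}\Big| , \tag{3.14}$$

so the reconstruction of $y(r)$ is stable. Comparing in the same way with the Lorentz-invariant theory bounds the mean phase velocity, $\bar c(y)=y^{-1}\int_0^yc\,dy$, at every momentum:

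$$\inf_\kappa R\ \le\ \bar c(y)^{-2\nu}\ \le\ \sup_\kappa R . \tag{3.15}$$

This extends the familiar result $R=c_s^{-2\nu}$ for a constant sound speed to arbitrary dispersion, however strong or non-adiabatic.

### D. Subluminal operators

*Let $F$ be admissible, with $F(p)\le p$ for all $p$. Then for every $t>0$,*

$$\int_0^\infty\frac{\ln R(\kappa)}{\kappa^2+t^2}\,d\kappa\ \ge\ 0, \tag{3.16}$$

*with equality only if $F(p)=p$ for all $p$. If $\ln R$ is integrable, then also*

$$\frac2\pi\int_0^\infty\ln R(\kappa)\,d\kappa\ \ge\ \Big(\nu^2-\frac14\Big)\int_0^\infty\Big(\frac1c-1\Big)\frac{dy}{y^2}. \tag{3.17}$$

The hypothesis holds, in particular, whenever the group velocity never exceeds one.

#### 1. Continuation to imaginary $\kappa$

As in the trace formulas of scattering theory [18], we express the integral through an analytic function,

$$\mathcal J_r(\kappa)=N(-i\kappa)^{\nu-1/2}e^{i\kappa r}E_r(\kappa).$$

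On the real axis $|\mathcal J_r|^2=R_r(|\kappa|)$. By Eq. (2.14), $\ln|\mathcal J_r|$ is the sum of a bounded harmonic function and $(\nu-\frac12)\ln|\kappa/(\kappa+i)|$. Poisson's formula applies to both terms, so

$$\frac{2t}{\pi}\int_0^\infty\frac{\ln R_r(\kappa)}{\kappa^2+t^2}\,d\kappa=\ln\mathcal J_r^2(it). \tag{3.18}$$

At $\kappa=it$ both $S$ and $\Pi$ are positive, and $E_r^2=(\Pi/z+tzS)^2\ge4t\Pi S$. Hence

$$\mathcal J_r^2(it)\ge4N^2t^{2\nu}e^{\Phi},\qquad\Phi\equiv\ln(\Pi S)-2tr .$$

In the rest of this subsection we compare with the Lorentz-invariant theory at equal $y$. In that theory

$$4N^2t^{2\nu}e^{\Phi_0}=2\pi ty\,I_\nu(ty)I_{\nu-1}(ty)e^{-2ty},$$

which tends to one as $y\to\infty$. Taking the limit of Eq. (3.18), as Eq. (2.13) permits, we obtain

$$\frac{2t}{\pi}\int_0^\infty\frac{\ln R}{\kappa^2+t^2}\,d\kappa\ \ge\ \limsup_{y\to\infty}\,(\Phi-\Phi_0). \tag{3.19}$$

#### 2. A sum of squares

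In terms of $X$, the equations of motion are $\partial_XS=\Pi$ and $\partial_X\Pi=t^2z^4S$. With $q=tS/\Pi$ and $\rho=z^2q$, they imply

$$\partial_Xq=t(1-\rho^2),\qquad\partial_X\Phi=\frac{t(1-\rho)^2}{q}. \tag{3.20}$$

Subluminality means that $z\le z_0$. Therefore $\partial_X(S\Pi_0-S_0\Pi)=t^2(z_0^4-z^4)SS_0\ge0$, and so $q\ge q_0$. The inequality is eventually strict unless $c\equiv1$.

The function $\rho_0=I_\nu(x)/I_{\nu-1}(x)$, with $x=ty$, obeys $\partial_x\rho_0=1-\rho_0^2-(2\nu-1)\rho_0/x$. Its slope is initially positive. At a first zero of the slope we would have $\partial_x^2\rho_0=(2\nu-1)\rho_0/x^2>0$, which is impossible. Thus $\rho_0$ increases, and its equation then requires $\rho_0<1$. It follows that both

$$b=\frac{1-\rho_0}{q_0},\qquad m=-\partial_X\Big(\frac b{\rho_0}\Big)-tb^2=\frac{\partial_X\rho_0}{\rho_0^2q_0}+\frac{tb^2}{\rho_0} \tag{3.21}$$

are positive.

We now use the two algebraic identities

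$$\frac{(1-\rho)^2}{q}-\frac{(1-\rho_0)^2}{q_0}=2b(\rho_0-\rho)-b^2(q-q_0)+\frac{(1-\rho-bq)^2}{q},$$

$$2\rho_0(\rho_0-\rho)=\rho_0^2-\rho^2+(\rho-\rho_0)^2 .$$

Since $t(\rho_0^2-\rho^2)=\partial_X(q-q_0)$, they combine to give

$$\partial_X\Big[\Phi-\Phi_0-\frac b{\rho_0}(q-q_0)\Big]=m(q-q_0)+\frac{t(1-\rho-bq)^2}{q}+\frac{tb(\rho-\rho_0)^2}{\rho_0}. \tag{3.22}$$

The bracket vanishes as $y\to0$, because $\Phi-\Phi_0\to0$, $q/q_0=1+O(y^2)$ and $\rho_0\sim ty/2\nu$. Every term on the right is non-negative, as is $b(q-q_0)/\rho_0$. Integrating Eq. (3.22) and using Eq. (3.19), we arrive at

$$\frac{2t}{\pi}\int_0^\infty\frac{\ln R}{\kappa^2+t^2}\,d\kappa\ \ge\ \int_0^\infty m\,(q-q_0)\,dX . \tag{3.23}$$

This proves Eq. (3.16) and its case of equality.

To obtain Eq. (3.17), multiply by $t$ and let $t\to\infty$. The left side tends to $(2/\pi)\int\ln R\,d\kappa$. At fixed $y$, the differentiable expansion $\rho_0=1-(\nu-\frac12)/x+O(x^{-2})$ gives

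$$tm\to(\nu^2-\tfrac14)y^{-4\nu},\qquad q_0\to y^{2\nu-1}.$$

If $z^2\le Z$ on $[X-\delta,X]$, Eq. (3.20) implies that $q(X)\ge Z^{-1}\tanh(tZ\delta)$. Since $\delta$ is arbitrary, $\liminf q\ge z^{-2}=y^{2\nu-1}/c$. Fatou's lemma, with $dX=y^{2\nu-1}dy$, now gives Eq. (3.17).

## IV. Prior models

The signal of Collins and Holman has a simple place in this description. They start the field at a time $\eta_0$ in the vacuum of the theory *without* the new operator. For a mode far inside the horizon, this amounts to imposing Eq. (3.1) at $\eta_0$. The Wronskian used in Eq. (2.10) then gives

$$\frac{P_k}{P_k^{\rm BD}}=c\,w^2+\frac{u^2}{c}, \tag{4.1}$$

with everything evaluated at $\eta_0$. In de Sitter space, their operator has $c\simeq1-d_4k/k_*$ at that time, while $w_0^2-u_0^2\simeq-\cos(2k\eta_0)$. At first order Eq. (4.1) therefore exceeds $u^2+w^2$ by $d_4(k/k_*)\cos(2kM/k_*H)$. This is their correction, apart from an overall sign that can be absorbed into $d_4$.

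Their signal thus measures the mismatch between the initial state and the Hamiltonian. Section III.B needs no such mismatch. For any $\epsilon>0$, it produces the same signal exactly, on any finite band where the spectrum stays positive, from a field that begins in its own vacuum in the infinite past.

The same construction gives the ringing of time-like models [2,3], with any phase and any amplitude that keeps the spectrum positive, on any finite band. For Danielsson's model, Eq. (3.2) reproduces the state itself. The concern about causality raised in [4] does have a precise counterpart, though. Equation (3.2) is superluminal, and by Sec. III.C no other admissible operator gives Eq. (3.3) for all $H/M$. One can also see directly that this spectrum violates Eq. (3.16) for every $t$, since Eq. (3.18) applies with

$$\mathcal J_1(it)=1-\frac{1-e^{-2t}}{2t}<1 . \tag{4.2}$$

Reference [9] found dispersion relations that leave the power unchanged at particular values of their parameters. By Sec. III.B, infinitely many operators leave it unchanged over a whole interval of $H/M$, since $R$ may be chosen freely outside that interval. By Eq. (3.15), only $F=p$ leaves it unchanged for all $H/M$.

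Microcausality has recently been used to bound the low-energy coefficients of a dispersion relation [19]. It is a stronger requirement than subluminality, and we do not claim that the operators of Sec. III.B satisfy it. The bounds of Sec. III.D are of a different kind. They constrain the power spectrum itself, and they assume no analyticity in $p$.

## V. Conclusions

The agreement found in [4] between one operator and one state is an instance of a general correspondence. In power-law inflation, every smooth positive spectrum on a finite band is the vacuum spectrum of some Lorentz-violating operator. No feature of the power spectrum over a finite range of scales, ringing included, can therefore show by itself that the state rather than the dynamics was modified. The complete spectrum is much more restrictive. It fixes the operator through Eq. (3.10), it bounds the mean phase velocity through Eq. (3.15), and it must show a net logarithmic enhancement if the propagation is subluminal.

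These results concern a free field on a fixed background and, apart from Sec. III.A, a constant $\epsilon$. The functions $F$ that we construct are generally not polynomials, and we have not addressed their naturalness, their radiative stability or their back-reaction.

## Appendix A: Bounds on the modes

We first prove Eq. (2.14). Let $E=E_r(\kappa)$ and $\tilde E=E_r(-\kappa)$. The mode equation gives

$$\partial_rE=-i\kappa E-W\tilde E,\qquad\partial_r\tilde E=i\kappa\tilde E-WE ,$$

and hence

$$\partial_r(|E|^2-|\tilde E|^2)=2\operatorname{Im}\kappa\,(|E|^2+|\tilde E|^2).$$

The difference $|E|^2-|\tilde E|^2=4\operatorname{Im}(\kappa S\Pi^*)$ vanishes at $r=0$. Thus $|\tilde E|\le|E|$ for $\operatorname{Im}\kappa\ge0$. Since $E$ and $\tilde E$ cannot vanish together, $E$ has no zeros there, and

$$\big|\partial_r\ln|e^{i\kappa r}E|\big|\le|W| . \tag{A1}$$

It is therefore enough to prove the two-sided bound at one value of $r$ and for large $|\kappa|$. Because $E_r(-\kappa^*)=E_r(\kappa)^*$, we may also take $0\le\arg\kappa\le\pi/2$.

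Let $\Psi=(u,w)^T$, and let $T_0(r,s)$ be the propagator of Eq. (2.8) with $W=W_0$. With $\beta(r)=[|\kappa|r/(1+|\kappa|r)]^{\nu-1/2}$, we have for $s\le r$

$$\|\Psi_0(r)\|\le C\beta(r)e^{r\operatorname{Im}\kappa},\qquad\|T_0(r,s)\|\le C\frac{\beta(r)}{\beta(s)}e^{(r-s)\operatorname{Im}\kappa}.$$

For $|\kappa|r\le1$ these bounds follow from the maximal growth rate $|W_0|+\operatorname{Im}\kappa$. For $|\kappa|s\ge1$ they follow from the asymptotic forms of the Hankel functions. The remaining case is a product of these two. Variation of constants gives

$$\Psi(r)=\Psi_0(r)+\int_0^rT_0(r,s)\,(W-W_0)\,{\rm diag}(1,-1)\,\Psi(s)\,ds ,$$

and Gronwall's inequality then gives

$$\|\Psi-\Psi_0\|\le Ce^{r\operatorname{Im}\kappa}\Big[\exp\Big(C\int_0^r|W-W_0|\,ds\Big)-1\Big].$$

Choose $r$ so small that the right side is at most $\frac14e^{r\operatorname{Im}\kappa}$. As $|\kappa|\to\infty$, $|w_0-iu_0|e^{-r\operatorname{Im}\kappa}\to1$ uniformly in $\arg\kappa$. Since $w-iu=N\kappa^{\nu-1/2}E$, Eq. (2.14) follows.

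Next take $\kappa>0$ and write $W=\alpha/r+W_1$ for $r\ge1$, with $W_1$ integrable. The quantity $Q=u^2+w^2+2\alpha uw/(\kappa r)$ obeys

$$\partial_rQ=2W_1(u^2-w^2)-\frac{2\alpha uw}{\kappa r^2}. \tag{A2}$$

For $r\ge r_\kappa\equiv\max(1,2|\alpha|/\kappa)$ we have $\frac12R_r\le Q\le\frac32R_r$, and so

$$|\partial_r\ln Q|\le4|W_1|+\frac{2|\alpha|}{\kappa r^2}.$$

The integral of the right side over $r\ge r_\kappa$ is at most $4\|W_1\|_1+1$. Thus $Q$, and with it $R_r$, has a positive limit. The same argument applies to every real solution, so the state itself converges as $r\to\infty$.

On $[1,r_\kappa]$ we use $|\partial_r\ln R_r|\le2|W|$, whose integral is at most $2|\alpha|\ln r_\kappa+2\|W_1\|_1$. Together with Eq. (2.14) at $r=1$, these estimates prove Eq. (2.13).

## Appendix B: The constructed operator at high momenta

Here we prove Eq. (3.9). Let $G$ be either $G_u$ or $G_w$, and let

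$$\gamma(\tau)=\frac1\pi\int_0^\infty g(\kappa)\cos\kappa\tau\,d\kappa .$$

For every $n$ and all $s,s'\ge0$, the difference $\delta G(s,s')=G(s,s')-\gamma(s-s')$ satisfies

$$|\delta G(s,s')|\le C_n(1+s')^{-2}(1+|s-s'|)^{-n}. \tag{B1}$$

To show this for $s,s'\ge1$, write the functions in Eq. (2.9) as $\operatorname{Re}[e^{i(x-\phi)}h(x)]$, with $x=\kappa s$ and a constant phase $\phi$. Hankel's expansion gives $h=1+ih_1/x+O(x^{-2})$ with $h_1$ real, and it may be differentiated term by term. The product of two such functions has two parts.

- The part with the phase $\kappa(s+s')$ contributes $O((s+s')^{-n})$, by repeated integration by parts in $\kappa$.
- The part with the phase $\kappa(s-s')$ gives $\gamma$, plus a term with the amplitude $h(\kappa s)h^*(\kappa s')-1$. This amplitude and its $\kappa$ derivatives are $O(|1/s-1/s'|+s^{-2}+s'^{-2})$, which is $O((1+|s-s'|)^2/s'^2)$. Integration by parts then gives Eq. (B1).

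If either argument is below one, the corresponding factor has bounded $\kappa$ derivatives on the support of $g$. In that case $G$ and $\gamma$ are separately $O((1+s+s')^{-n})$.

Define $L_u(r,s)=-\langle u_0(s),u(r)\rangle$, and define $L_w$ similarly. Equations (3.5) and (3.6) imply

$$u(r)=u_0(r)+\int_0^rL_u(r,s)u_0(s)\,ds,\qquad W-W_0=L_u(r,r)-L_w(r,r), \tag{B2}$$

with the corresponding formula for $w$. Each kernel satisfies

$$L(r,s)+G(s,r)+\int_0^rG(s,s')L(r,s')\,ds'=0 . \tag{B3}$$

At large $r$ this approaches a Wiener-Hopf equation, which we solve by factorization. Write $\ln R(|\kappa|)=\int\chi(\tau)e^{i\kappa\tau}d\tau$, where $\chi$ is a real, even Schwartz function, and define

$$\mathcal J(\kappa)=\exp\int_0^\infty\chi(\tau)e^{i\kappa\tau}d\tau=1+\int_0^\infty\ell(\tau)e^{i\kappa\tau}d\tau .$$

Expanding the exponential in convolutions shows that $\ell$ is real, continuous on $[0,\infty)$ and rapidly decreasing. On the real axis $|\mathcal J|^2=R$, so $(1+g)\mathcal J=1/\mathcal J^*$. The inverse Fourier transform of $1/\mathcal J^*-1$ is supported on $\tau\le0$. Therefore

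$$\ell(\tau)+\gamma(\tau)+\int_0^\infty\gamma(\tau-\tau')\ell(\tau')\,d\tau'=0\qquad(\tau\ge0). \tag{B4}$$

Set $\Delta(s)=L(r,s)-\ell(r-s)$. Subtracting Eq. (B4), at $\tau=r-s$, from Eq. (B3) gives $(1+G)\Delta=-\sigma$ on $[0,r]$, where

$$\sigma(s)=\delta G(s,r)+\int_0^r\delta G(s,s')\ell(r-s')\,ds'-\int_{-\infty}^0\gamma(s-s')\ell(r-s')\,ds' .$$

Equation (B1), the decay of $\ell$ and the inequality $1+r\le(1+s')(1+r-s')$ give

$$|\sigma(s)|\le C(1+r)^{-2}(1+r-s)^{-2}.$$

By Eq. (3.7), $\|\Delta\|_2=O(r^{-2})$. The rows of $G$ are uniformly bounded in $L^2$, so the relation $\Delta=-\sigma-G\Delta$ also gives $\sup|\Delta|=O(r^{-2})$.

The same $\ell$ serves for both $L_u$ and $L_w$. Hence $W-W_0=\Delta_u(r)-\Delta_w(r)=O(r^{-2})$, which is the first half of Eq. (3.9).

Finally, $\|\Delta\|_1\le\sqrt r\,\|\Delta\|_2=O(r^{-3/2})$, and $e_0=w_0-iu_0$ is bounded. Equation (B2) thus gives

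$$w-iu=e_0(r)+\int_0^r\ell(\tau)\,e_0(r-\tau)\,d\tau+O(r^{-3/2}).$$

As $s\to\infty$, $e^{i\kappa s}e_0(s)$ tends to a constant of unit modulus. By dominated convergence, $u^2+w^2\to|\mathcal J(\kappa)|^2=R(\kappa)$, which is the second half.
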